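\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Aut}{\mathrm{Aut}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Sections of abelian schemes over a generic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{}
For an abelian scheme $A \to B$ and a subvariety $C \subset B$, write $A(C)$
for the group of morphisms $C \to A$ over $B$. We give a short proof of the
following theorem of Fakhruddin \cite[Theorem 1.1]{fakh}.

\begin{thm}
\label{thm:main}
Suppose that the smooth irreducible complex variety $B$, of dimension
$d \geq 1$, is a dense open subset of a projective variety $\bar{B}$, with
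complement of codimension at least two. Then $B$ carries a family
$\{C_q\}_{q \in Q}$ of smooth irreducible curves, with $Q$ irreducible, which
has the following property: for every abelian scheme $A \to B$, the
restriction $A(B) \to A(C_q)$ is bijective for generic $q \in Q$.
\end{thm}

If $d = 1$ one takes the curve $B$ itself, so we assume $d \geq 2$. We shall
see that the complete intersection curves of any fixed multidegree other than
$(1, \ldots, 1)$, in any projective embedding of $\bar{B}$, form such a family.

The theorem arose from a question of Graber, Harris, Mazur and Starr. The
proof in \cite{fakh} treats the isotrivial part of $A$ separately, and handles
the rest by mixed Hodge theory and Lefschetz pencils with coefficients. Graber
and Starr \cite[Theorem 1.3]{gs} later proved such a theorem over any normal
quasi-projective base, for the inverse images of conics under a generically
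finite map to projective space. They use N\'eron models to pass from pairs of
lines to conics; their method is explained and extended by Qu \cite{qu}.

\subsection{}
Like Graber and Starr, we degenerate to a reducible curve. Ours is a union
$D \cup L$, where $L$ is the generic member of a fibration of $B$ by curves,
and $D$ is a fixed curve meeting $L$ in the base locus $Z$ of the fibration. A
section over $L$ is determined by its values on $Z$. If it matches a section
over $D$, these values do not depend on $L$, so the section descends to the
function field of $B$. To carry this over to a smooth curve we use Hartogs'
theorem at the nodes and Stokes' theorem on the smooth fibres.

All abelian schemes and all dimensions $d \geq 2$ are treated at once. The
proof needs no N\'eron models, parameter spaces of sections, Lefschetz pencils
or mixed Hodge structures, and neither the Chow trace nor the Lang--N\'eron
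theorem.

\begin{rem}
The hypothesis on $\bar{B} - B$ makes our curves complete, and it is used once
more at the end of the proof of Lemma \ref{lem:log}. We do not reprove the
more general theorem of \cite{gs}.
\end{rem}

\subsection{Conventions}
\label{sec:conv}
In Theorem \ref{thm:main}, ``generic'' means outside a countable union of
proper closed subvarieties, which may depend on $A$. Fix an embedding
$\bar{B} \subset \P^N$. A \emph{form} is a homogeneous polynomial on $\P^N$,
and zero loci of forms are taken in $\bar{B}$. An abelian scheme over a normal
variety is projective \cite[XI 1.4]{raynaud}, so we also fix an embedding
$A \subset B \times \P^M$. Let $k \subset \C$ be a countable field over which
all these data are defined.

Let $K \subset \C$ be a countable field. A tuple of numbers or forms is
\emph{$K$-generic} if all its coefficients are algebraically independent over
$K$. We use two standard facts about $\Aut(\C/K)$.
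\begin{enumerate}
\item[(i)] Any two $K$-generic tuples of the same type are conjugate. In
particular, a number with only countably many conjugates is algebraic over $K$.
\item[(ii)] A morphism between varieties defined over $K$ which is fixed by
$\Aut(\C/K)$ is defined over $K$.
\end{enumerate}

\section{Preliminaries on logarithms}
\label{sec:prelim}

\subsection{}
A \emph{good curve} is the zero locus $C$ of $d-1$ forms of positive degree,
such that $C \subset B$ and the $d-1$ hypersurfaces cut $B$ transversally
along $C$. Since $\dim(\bar{B} - B) \leq d-2$, Bertini's theorem shows that
the tuples of given degrees which define good curves form a non-empty Zariski
open set. By (i), this set contains all $k$-generic tuples.

A good curve $C$ is smooth and projective. Moreover, \emph{it is connected and
$\pi_1(C) \to \pi_1(B)$ is onto}. Indeed, if $Y$ is a smooth irreducible
locally closed subvariety of a projective space and $\dim Y \geq 2$, then a
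general hyperplane section $Y'$ is irreducible and $\pi_1(Y') \to \pi_1(Y)$ is
onto \cite[Theorem 1.1]{fl}. Repeated application to Veronese embeddings
proves the assertion for one good curve of each multidegree. It follows for
all of them, since by Ehresmann's theorem they are the fibres of a fibre
bundle with connected base.

\subsection{}
Let $E$ be the vector bundle $\mathrm{Lie}(A/B)$. In the analytic topology
there is an exact sequence
\[
0 \to \Lambda \to E \xrightarrow{\exp} A \to 0 \ ,
\]
where $\Lambda$ is a local system of lattices. The map of total spaces
$\exp: E \to A$ is a holomorphic covering map. A \emph{logarithm} of a section
$\sigma$ is a holomorphic section $\xi$ of $E$ with $\exp \xi = \sigma$. A
section with values in a sufficiently small neighbourhood of the zero section
has a logarithm. By the homotopy lifting property, the existence of a
logarithm depends only on the homotopy class of $\sigma$ as a map to $A$.

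\begin{lem}
\label{lem:ext}
\begin{enumerate}
\item Let $X \to B$ be a holomorphic map from a complex manifold, and let
$S \subset X$ be a closed analytic subset of codimension at least two. Every
holomorphic map $X - S \to A$ over $B$ extends holomorphically to $X$.
\item \textup{(Weil)} Let $X \to B$ be a morphism from a smooth variety. Every
rational map $X \dashrightarrow A$ over $B$ is a morphism.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) we may take $X$ to be a ball. Then $X - S$ is simply connected, so the
map lifts to a holomorphic section of the pullback of $E$. This section
extends by Hartogs' theorem. In (2), the map is defined outside codimension
two because $A \to B$ is proper, so it extends holomorphically by (1). The
closure of its graph is then bijective and birational over $X$, hence
isomorphic to $X$ by Zariski's main theorem.
\end{proof}

\begin{lem}
\label{lem:log}
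Let $C$ be a good curve and $z \in C$. If $\sigma \in A(C)$ has a logarithm,
then $\sigma$ extends to an element of $A(B)$; if in addition $\sigma(z) = 0$,
then $\sigma = 0$. Consequently, the cokernel of $A(B) \to A(C)$ is countable,
and only countably many elements of $A(C)$ vanish at $z$.
\end{lem}

\begin{proof}
As a real bundle, $E = \Lambda \otimes \R$ has a flat connection $\nabla$. A
polarisation gives a flat alternating form $\psi$ on it with $\psi(w, iw) > 0$
for $w \neq 0$. Let $\xi$ be a logarithm of $\sigma$. Locally
$\xi = \sum a_j \lambda_j$, where the $\lambda_j$ are a basis of $\Lambda$ and
the $a_j$ are real functions. In a holomorphic trivialisation of $E$,
\[
\nabla \xi = \sum da_j \, \lambda_j = d\xi - \sum a_j \, d\lambda_j \ .
\]
Since $\xi$ and the $\lambda_j$ are holomorphic, $\nabla_v \xi$ is
$\C$-linear in the tangent vector $v$. The real $1$-form
$\eta = \psi(\xi, \nabla \xi)$ on $C$ therefore satisfies
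\[
d\eta(v, iv) = 2 \psi(\nabla_v \xi, \, i \nabla_v \xi) \geq 0 \ .
\]
But $\int_C d\eta = 0$, so $\nabla \xi = 0$. If $\sigma(z) = 0$, then $\xi$
lies in $\Lambda$ at $z$, hence everywhere, and $\sigma = 0$.

As $\pi_1(C) \to \pi_1(B)$ is onto, $\xi$ extends to a flat section of $E$
over $B$. This is holomorphic, being locally a constant linear combination of
the $\lambda_j$. Its exponential $\tau$ is a holomorphic section of $A$
extending $\sigma$. The affine coordinates of $\tau: B \to \P^M$ are
meromorphic functions on $B$. On a normal complex space, meromorphic functions
extend across analytic subsets of codimension at least two (Levi's theorem,
\cite[Ch.~9, \S 5]{gr}). So these functions are meromorphic on the
normalisation of $\bar{B}$, which is projective, and hence they are rational.
Thus $\tau \in A(B)$, by Lemma \ref{lem:ext}(2).

For the last assertion, note that the sections having a logarithm form the
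kernel of the boundary map $A(C) \to H^1(C, \Lambda)$, whose target is
finitely generated.
\end{proof}

\begin{lem}
\label{lem:inj}
If $C$ is a good curve, then $A(B) \to A(C)$ is injective.
\end{lem}

\begin{proof}
Let $C$ be defined by forms $f_i$, and let $\tau \in A(B)$ vanish on $C$.
Choose $z \in C$ and a linear form $x$ vanishing at $z$ but not on all of $C$.
For small $c \in \C^{d-1}$, the equations $f_i = c_i x^{\deg f_i}$ define a
good curve through $z$ and close to $C$. On this curve $\tau$ has a logarithm,
so it vanishes by Lemma \ref{lem:log}. These curves cover a neighbourhood of
any point of $C$ at which $x \neq 0$. Hence $\tau = 0$.
\end{proof}

\section{Sections over a reducible curve}
\label{sec:red}

\subsection{}
We first show that a section over a curve is determined by its values on a
generic hypersurface section.

\begin{lem}
\label{lem:points}
Let $C$ be a good curve defined over a countable field $K \supset k$, let $h$
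be a $K$-generic form of positive degree, and let $Z = C \cap \{h = 0\}$. If
$\sigma \in A(C)$ vanishes at every point of $Z$, then $\sigma = 0$.
\end{lem}

\begin{proof}
By Bertini's theorem $Z$ is reduced. If it is a single point, then $C$ is a
line, so $\sigma$ has a logarithm and Lemma \ref{lem:log} applies.

Otherwise, choose distinct points $z, z' \in Z$ and suppose $\sigma \neq 0$.
Let $\Sigma \subset C$ be the set of all zeros of all the non-zero sections
which vanish at $z$. It is countable by Lemma \ref{lem:log}, and it is stable
under $\Aut(\C/K(z))$. So its points, among them $z'$, are algebraic over
$K(z)$. Hence $K(z, z')$ has transcendence degree at most one over $K$. But
the coefficients of $h$ satisfy the two independent linear equations
$h(z) = h(z') = 0$ over $K(z, z')$, so they cannot be algebraically
independent over $K$.
\end{proof}

\subsection{}
Fix positive integers $e_1, \ldots, e_{d-1}$ with $e_{d-1} \geq 2$. Put
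$m_i = e_i$ for $i \leq d-2$, and $m_{d-1} = e_{d-1} - 1$.

\begin{prop}
\label{prop:pair}
There are a linear form $x$ and forms $g_1, \ldots, g_{d-1}$ of degrees
$m_1, \ldots, m_{d-1}$ with the following properties.
\begin{enumerate}
\item The loci
\[
D = \{g_1 = \cdots = g_{d-2} = x = 0\} \ , \qquad
L = \{g_1 = \cdots = g_{d-1} = 0\}
\]
are good curves, and the $d$ forms cut $B$ transversally at each point of
$Z = D \cap L$.
\item If $\sigma_D \in A(D)$ and $\sigma_L \in A(L)$ agree on $Z$, then some
$\tau \in A(B)$ restricts to both of them.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a $k$-generic tuple $(x, f_1, \ldots, f_{d-1})$ of forms of degrees
$1, m_1, \ldots, m_{d-1}$, and set
\[
D = \{f_1 = \cdots = f_{d-2} = x = 0\} \ , \qquad
Z = D \cap \{f_{d-1} = 0\} \ .
\]
By Lemma \ref{lem:log} there is a countable field $K \supset k$ over which
these forms are defined, together with a representative of each coset of
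$A(B)$ in $A(D)$. Only now choose a $K$-generic point $c \in \C^{d-1}$, and put
\[
g_i = f_i - c_i x^{m_i} \ .
\]
Since $g_i \equiv f_i$ modulo $x$, the loci $D$ and $Z$ are those of the
statement. The substitution $(x, f) \mapsto (x, g)$ is invertible over $k(c)$
and $(x, f)$ is $k(c)$-generic, so $(x, g)$ is again $k$-generic. This gives
(1). It also allows us to apply Lemma \ref{lem:points} to $L$ and the form
$x$, and to $D$ and the form $g_{d-1}$, taking for the field in each case the
one generated over $k$ by the equations of the curve. Thus sections over $L$,
and sections over $D$, are determined by their values on $Z$.

Let $\sigma_D$ and $\sigma_L$ be as in (2). After subtracting an element of
$A(B)$, we may assume that $\sigma_D$ is defined over $K$. Then so is
$\sigma_L|_Z = \sigma_D|_Z$. The curve $L$ is defined over $K(c)$, so each
conjugate of $\sigma_L$ under $\Aut(\C/K(c))$ is a section over $L$. It has
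the same values on $Z$ as $\sigma_L$, hence equals $\sigma_L$. Therefore
$\sigma_L$ is defined over $K(c)$.

Now $L - Z$ is the fibre over $c$ of the morphism
\[
\bigl(f_1/x^{m_1}, \ldots, f_{d-1}/x^{m_{d-1}}\bigr):
B - \{x = 0\} \to \A^{d-1} \ ,
\]
which is defined over $K$. As $c$ is $K$-generic, $L - Z$, viewed over $K(c)$,
is the scheme-theoretic generic fibre of this morphism. So $\sigma_L$ spreads
out to a rational section $\tau$ of $A \to B$. By Lemma \ref{lem:ext}(2),
$\tau \in A(B)$, and $\tau|_L = \sigma_L$ by construction. Finally $\tau|_D$
and $\sigma_D$ agree on $Z$, so they are equal.
\end{proof}

\section{Proof of the theorem}
\label{sec:main}

\subsection{}
For a tuple $q$ of forms of degrees $e_1, \ldots, e_{d-1}$, let $C_q$ be its
zero locus. Let $Q$ be the set of tuples which define good curves. It is a
non-empty open subset of an affine space, and it does not depend on $A$.

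\begin{proof}[Proof of Theorem \ref{thm:main}]
The tuples which are not $k$-generic lie in a countable union of
hypersurfaces, and the $k$-generic ones are conjugate under $\Aut(\C/k)$. In
view of Lemma \ref{lem:inj}, it is enough to find one $k$-generic $q$ for
which $A(B) \to A(C_q)$ is onto.

With the notation of Proposition \ref{prop:pair}, put
\[
q_0 = (g_1, \ldots, g_{d-2}, \, x g_{d-1}) \ ,
\]
so that $C_{q_0} = D \cup L$. Let $K \supset k$ be a countable field over
which $q_0$ and the points of $Z$ are defined. Choose a $K$-generic pair
$(t_1, v)$, where $t_1 \in \C$ and $v = (v_1, \ldots, v_{d-1})$ is a tuple of
forms of degrees $e_1, \ldots, e_{d-1}$. Then $q = q_0 + t_1 v$ is
$k$-generic, and $v_{d-1}$ vanishes at no point of $Z$. Let
$\sigma \in A(C_q)$.
\smallskip

We first put $\sigma$ in a family. Completing $t_1$ to a transcendence basis
of $\C$ over $K(v)$, we find an algebraically closed subfield $F \supset K(v)$
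of $\C$ such that $t_1 \notin F$ and $\C$ is algebraic over $F(t_1)$. So
$\sigma$ is defined over a finite extension of $F(t_1)$, that is, over the
function field of a curve over $F$. Spreading out and extending scalars to
$\C$, we obtain a smooth connected projective curve $\bar{T}$, a non-constant
rational function $t$ on it, and a point $s_1$ with $t(s_1) = t_1$, together
with an algebraic family of sections
\[
\sigma_s \in A(X_s) \ , \qquad X_s = C_{q_0 + t(s) v} \ , \qquad
\sigma_{s_1} = \sigma \ .
\]
Here $s$ runs over a Zariski neighbourhood $T'$ of $s_1$ on which $t$ is
finite and non-zero and the curves $X_s$ are good. Let $s_0 \in \bar{T}$ be a
zero of $t$, put $T = T' \cup \{s_0\}$, and let $X \subset B \times T$ be the
total space of the curves $X_s$. It is proper over $T$, with
$X_{s_0} = D \cup L$.
\smallskip

Next we extend the family of sections over $s_0$. Outside $Z \times \{s_0\}$
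the map $X \to T$ is smooth, so by Lemma \ref{lem:ext}(2) the $\sigma_s$
extend to a morphism $\tilde{\sigma}: X - (Z \times \{s_0\}) \to A$ over $B$.
Let $z \in Z$. Dehomogenise all forms near $z$, and choose a local coordinate
$s$ at $s_0$ with $t = s^m$. By Proposition \ref{prop:pair}(1), the functions
\[
g_i + s^m v_i \quad (i \leq d-2) \ , \qquad x \ , \qquad
y = -g_{d-1}/v_{d-1} \ , \qquad s
\]
are local coordinates on $B \times T$ at $(z, s_0)$. They identify $X$ near
this point with the surface $xy = s^m$. The map
\[
(\alpha, \beta) \mapsto (x, y, s) = (\alpha^m, \beta^m, \alpha\beta)
\]
from $\C^2$ to that surface is finite and onto, and only the origin maps to
$(z, s_0)$. By Lemma \ref{lem:ext}(1), the pullback of $\tilde{\sigma}$
extends over the origin. Hence $\tilde{\sigma}$ extends to a continuous map on
all of $X$.
\smallskip

The restrictions of $\tilde{\sigma}$ to $D - Z$ and $L - Z$ extend to elements
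of $A(D)$ and $A(L)$, and these agree on $Z$ by continuity. By Proposition
\ref{prop:pair}(2) there is a $\tau \in A(B)$ such that
$\tilde{\sigma} - \tau$ vanishes on $X_{s_0}$. Since $X \to T$ is proper,
$\sigma_s - \tau|_{X_s}$ is close to the zero section for $s$ near $s_0$, and
so has a logarithm. Over the connected curve $T'$ the map $X \to T$ is a fibre
bundle, so by homotopy invariance $\sigma_s - \tau|_{X_s}$ has a logarithm for
every $s \in T'$. Taking $s = s_1$ and applying Lemma \ref{lem:log}, we see
that $\sigma - \tau|_{C_q}$ extends to $B$. Therefore so does $\sigma$.
\end{proof}

\subsection{Acknowledgements}
The plan of treating a reducible curve first and then smoothing it is due, for
this problem, to Graber and Starr \cite{gs}. For the Noether--Lefschetz
theorem it goes back to Griffiths and Harris \cite{gh}. The countability of
the sections with a given value at a point is also used in the method of
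\cite{gs, qu}. The positivity in Lemma \ref{lem:log} is that of Mok's Betti
form \cite{mok}, and Lemma \ref{lem:points} is an elementary relative of
N\'eron's specialisation theorem \cite{neron}.

\end{document}
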